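\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\RN}{\mathbb{R}}
\newcommand{\CN}{\mathbb{C}}
\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\PN}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\ovl}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{prop}[thr]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem{example}[thr]{Example}

\title{On unitarizable regular bimodules for deformations of Kleinian singularities of types $D$ and $E$}
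\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klyuev asked when a quantization of a Kleinian singularity is unitarizable as a bimodule over itself. In type $A$ the answer is known. We give the complete answer in type $D$, for every parameter and every antilinear involution, and describe all invariant positive definite forms. In type $E$ we determine the real forms of the parameter space that consist entirely of unitarizable parameters. On the other real forms we give an explicit sufficient condition and prove that, away from finitely many walls, it becomes necessary at infinity. In both types the regular bimodule is unitarizable whenever the parameter satisfies $|\Re\lambda(\alpha)|<1$ for all roots $\alpha$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma\subset \mathrm{SL}(2,\CN)$ be a finite subgroup and let $A=\CN[\CN^2]^{\Gamma}$. A quantization of $A$ is a filtered algebra $\mc A$ together with an isomorphism of graded Poisson algebras $\gr\mc A\cong A$.

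\begin{defn}
A \emph{conjugation} of $\mc A$ is a filtered antilinear automorphism $\rho$ with $\rho^2=1$. A trace $T$ on $\mc A$ is \emph{positive} if $T(a\rho(a))>0$ for all $a\ne0$, and \emph{semidefinite} if $T(a\rho(a))\geq0$ for all $a$. A \emph{real character} is a homomorphism $\chi\colon\mc A\to\CN$ with $\chi(\rho(a))=\ovl{\chi(a)}$.
\end{defn}

The invariant Hermitian forms on the regular Harish-Chandra bimodule $\mc A$ all have the form $(a,b)=T(a\rho(b))$. So this bimodule is unitarizable exactly when a positive trace exists. In this case we say that $\mc A$ is unitarizable. By~\cite{ESt}, positive traces also give the unitary short star-products of Beem, Peelaers and Rastelli~\cite{BPR}.

The problem was posed by Klyuev~\cite{K1}, who solved it partially in type $A$. Etingof, Klyuev, Rains and Stryker~\cite{EKRS} completed the solution in type $A$, and other bimodules in type $A$ are treated in~\cite{K2}. In type $D$, Klyuev and Vulakh~\cite{KV} classified positive traces for one conjugation, under further assumptions on the parameter, on those quantizations that are invariant subalgebras of quantizations of type $A$. These form a family of codimension two. A distinguished trace on conical Coulomb branches, which include type $D$, is studied in~\cite{K3}; for its positivity see also~\cite{W}. Gaiotto~\cite{G} studied the analogous trace on Higgs branches, for purely imaginary parameters.

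We consider all quantizations of types $D$ and $E$. Let $\Phi$ be the root system of $\Gamma$ and $W$ its Weyl group. Quantizations $\mc A_\lambda$ are parametrized by complex linear functions $\lambda$ on the span of $\Phi$, up to $W$. Every conjugation of $\mc A_\lambda$ is given by an element
\[\iota\in\Aut\Phi,\qquad \iota^2=1,\qquad \iota\lambda=\ovl\lambda,\]
and depends only on the coset $W\iota$, see Proposition~\ref{PropConj}.

The article is organized as follows. In Section~\ref{SecQuant} we realize $\mc A_\lambda$ by differential operators on $\PN^1$. This gives embeddings between quantizations of different types that commute with conjugations. Section~\ref{SecD} treats type $D$ and Section~\ref{SecE} treats type $E$. The analytic lemmas are proved in the appendix.

Suppose that $\Phi=D_n$, $n\ge4$, and $\lambda=(m_1,\dots,m_n)$ in the standard coordinates. Using triality when $n=4$, we can assume that $\iota$ is a signed permutation. Put $\eps=1$ if $\iota\in W$ and $\eps=-1$ otherwise. The \emph{masses} are the $n$ numbers $\pm m_i$, with signs chosen to make the real parts nonnegative. Let $M$ be the multiset consisting of
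\begin{itemize}
\item all masses with $\Re m<\hf$, with their multiplicities;
\item one copy of $\hf$, if $\hf$ is a mass;
\item one copy of each mass $m\in(\hf,1)$ such that $1-m$ is not a mass.
\end{itemize}
Let $d=|M|$ and let $M_+$ be the set of elements of the third kind. For $m\in M_+$ let $\nu(m)$ be the number of elements of $M$ in the interval $(1-m,m)$. Let $\kappa$ be the number of sign changes in the sequence
\begin{equation}\label{EqSigns}
1,\qquad (-1)^{\nu(m)}\ \ (m\in M_+\text{ in increasing order}),\qquad \eps(-1)^d.
\end{equation}

\begin{thr}\label{ThrD}
In type $D_n$ the algebra $\mc A_\lambda$ is unitarizable if and only if $d\geq\kappa+3$.
\end{thr}

The whole cone of positive traces is described in Theorem~\ref{ThrCone}.

Suppose that $\Phi$ has type $E$. Call a base of $\Phi$ \emph{adapted} if $\iota=w\sigma$, where $\sigma$ is a diagram automorphism and $w$ is a product of simple reflections at vertices whose distance from the branch vertex is not $2$. The branch vertex and its neighbors then generate an $\iota$-stable subsystem $\Psi$ of type $D_4$.

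\begin{thr}\label{ThrE}
Suppose that $\Phi$ has type $E_6$, $E_7$ or $E_8$.
\begin{enumerate}
\item If $\iota=-1$ on a subsystem of type $A_2$, then $\mc A_\lambda$ is unitarizable. If there is no such subsystem, then an adapted base exists.
\item Fix an adapted base. If the restriction of $(\lambda,\iota)$ to $\Psi$ satisfies $d\ge\kappa+3$, then $\mc A_\lambda$ is unitarizable.
\item Suppose instead that this restriction satisfies $d<\kappa+3$, and that $\lambda(\alpha)\neq1$ for all $\alpha\in\Psi$. Let $\mu$ be a parameter with $\iota\mu=\ovl\mu$ that vanishes on $\Psi$ and on no other root. Then $\mc A_{\lambda+t\mu}$ is not unitarizable for all sufficiently large real $t$.
\end{enumerate}
\end{thr}

\begin{cor}\label{CorMain}
\begin{enumerate}
\item In types $D$ and $E$, if $|\Re\lambda(\alpha)|<1$ for all roots $\alpha$, then $\mc A_\lambda$ is unitarizable for each of its conjugations.
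\item In type $E$, all $\mc A_\lambda$ with $\iota\lambda=\ovl\lambda$ are unitarizable if and only if $\iota=-1$ on a subsystem of type $A_2$.
\end{enumerate}
\end{cor}

\begin{example}
Let $\lambda$ be real and $\iota=1$. In type $D_4$ with masses $m_1\ge m_2\ge m_3\ge m_4\ge0$, the condition $d\ge\kappa+3$ reads
\[m_1+m_2<1\qquad\text{or}\qquad \max(m_1+m_4,\,m_2+m_3)<1<m_1+m_3.\]
In type $E$ every base is adapted. So this condition for a single base implies unitarizability, whatever the values of $\lambda$ on the remaining simple roots.
\end{example}

\begin{rem*}
The answer in type $E$ is not complete. When $\iota$ negates no $A_2$, we do not know whether every unitarizable parameter satisfies Theorem~\ref{ThrE}(2) for some adapted base. We also do not describe the cone of positive traces in type $E$.
\end{rem*}

\section{Quantizations and conjugations}\label{SecQuant}

\subsection{Quantum Hamiltonian reduction}

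Let $\Phi$ have type $D$ or $E$. Orient the extended Dynkin graph in any way and let $0$ be the extending vertex. Let $\delta$ be the minimal imaginary root, $\langle\cdot,\cdot\rangle$ the Euler form and $(\cdot,\cdot)$ its symmetrization. The root lattice of $\Phi$ is the lattice of dimension vectors modulo $\delta$. Write $\lambda_i$ for the value of $\lambda$ on the $i$-th coordinate vector.

Let $V$ be the space of representations of dimension $\delta$ and let $H=\prod_{i\ne0}\mathrm{GL}(\delta_i)$. For $\xi\in\operatorname{Lie}H$ let $\hat\xi\in D(V)$ be its action on half-forms, and put $\lambda(\xi)=\sum\lambda_i\tr\xi_i$. Then
\[\mc A_\lambda=\bigl(D(V)/D(V)\{\hat\xi-\lambda(\xi)\}\bigr)^H.\]
Using the right ideal in place of the left one gives the same quotient of $D(V)^H$. We filter $\mc A_\lambda$ by the order of operators, which is half of the usual degree. Replacing $\partial$ with $\hbar\partial$ we get algebras $\mc A_{\hbar,\lambda}$, with $\mc A_{\hbar,\lambda}=\mc A_{\lambda/\hbar}$ for $\hbar\ne0$. We use the following known facts.

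\begin{enumerate}
\item[(F1)] The algebras $\mc A_{\hbar,\lambda}$ are the fibers of a free $\CN[\hbar,\lambda]$-algebra with a basis that lifts a homogeneous basis of $A$~\cite{Ho,L1}.
\item[(F2)] Every quantization of $A$ is isomorphic to some $\mc A_\lambda$. Two of these are isomorphic as quantizations if and only if the parameters are $W$-conjugate~\cite{L1,L2}.
\item[(F3)] Nonzero ideals of $\mc A_\lambda$ have finite codimension. The dimension of a finite-dimensional simple module equals $\lambda(\alpha)$ for some root $\alpha$~\cite{CBH}.
\item[(F4)] $X_\lambda=\operatorname{Spec}\mc A_{0,\lambda}$ is an irreducible surface, symplectic away from its singular points. These are Kleinian and correspond to the irreducible components of $\{\alpha\in\Phi\mid\lambda(\alpha)=0\}$. The generic fiber of the quotient map to $X_\lambda$ is a single $H$-orbit~\cite{CBH,Kr}.
\item[(F5)] Both $A/\{A,A\}$ and $\mc A_\lambda/[\mc A_\lambda,\mc A_\lambda]$ have dimension $\operatorname{rk}\Phi$~\cite{AL,ESc}.
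\end{enumerate}

\begin{lem}\label{LemSemidef}
A semidefinite trace on a finite-dimensional algebra with an antilinear involution is a nonnegative combination of real characters. The same holds for a semidefinite trace on $\mc A_\lambda$ that is not positive.
\end{lem}
\begin{proof}
The kernel of the form is a $\rho$-stable two-sided ideal. By (F3) the quotient is finite-dimensional in both cases. On the real algebra of $\rho$-fixed elements of the quotient we have $T(a^2)>0$ for $a\neq0$. So this algebra has no nilpotents and no direct factor $\CN$ or $\mathbb H$. Hence it is a product of copies of $\RN$.
\end{proof}

A Poisson trace is a linear functional that vanishes on all Poisson brackets.

\begin{lem}\label{LemLimit}
Suppose that $(\hbar_j,\lambda^{(j)})\to(\hbar,\lambda)$, $\hbar_j>0$, and $T_j$ is a nonzero trace on $\mc A_{\hbar_j,\lambda^{(j)}}$. After multiplying the $T_j$ by positive numbers and passing to a subsequence, they converge on each basis element to a nonzero trace on $\mc A_{\hbar,\lambda}$. For $\hbar=0$ the limit is a Poisson trace.
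\end{lem}
\begin{proof}
By (F5), $\{A,A\}$ contains all homogeneous elements of large degree. By induction on the degree, there are finitely many basis elements that span the algebra of (F1) over $\CN[\hbar,\lambda]$ modulo the elements $\hbar^{-1}[a,b]$. Normalize $T_j$ so that its values on them form a unit vector, and take a convergent subsequence of these vectors.
\end{proof}

\subsection{Differential operators on the projective line}

The realization below is related to the embedding of Crawley-Boevey~\cite{CB} and to Etingof's sheaves of Cherednik algebras~\cite{E}. We need it with explicit parameters, so we give proofs.

The Dynkin diagram of $\Phi$ has a branch vertex $c$ and three legs with $p_k-1$ vertices, $k=1,2,3$. Denote the simple roots by $\alpha_c$ and $\alpha_{kj}$, where $j$ is the distance from $c$. Fix three real points $t_k\in\PN^1$ and complex \emph{exponents} $a_{kj}$, $1\le j\le p_k$.

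Let $\mc D(a)$ be the set of algebraic differential operators on $\PN^1\setminus\{t_1,t_2,t_3\}$ with the following property at each $t_k$. Let $y$ be a local coordinate, $\theta=y\partial_y$, and let $\sum_l y^lR_l(\theta)$ be the expansion of the operator. Then
\begin{equation}\label{EqLocal}
R_{-l}(\theta)\ \text{ is divisible by }\ \prod_{j=1}^{p_k}\prod_{i=0}^{l-1}(\theta-a_{kj}-i)\quad\text{for all }l>0.
\end{equation}
For generic exponents this says that the operator preserves each space $y^{a_{kj}}\CN[[y]]$. By continuity in the exponents, $\mc D(a)$ is always an algebra and does not depend on the choice of $y$. Put
\begin{equation}\label{EqParam}
\lambda(\alpha_c)=1-a_{11}-a_{21}-a_{31},\qquad \lambda(\alpha_{kj})=a_{kj}-a_{k,j+1}.
\end{equation}
Two sets of exponents with the same $\lambda$ differ by $a_{kj}\mapsto a_{kj}+g_k$ with $\sum g_k=0$. The corresponding algebras are conjugate by a product of powers of linear functions. So we write $\mc D(a)=\mc D_\lambda$.

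The definition also makes sense for any connected subdiagram $\Psi$ that contains $c$. Passing to $\Psi$ omits the last exponents on each leg, hence
\begin{equation}\label{EqIncl}
\mc D_\lambda\subset\mc D_{\lambda|\Psi}.
\end{equation}

\begin{lem}\label{LemWeyl}
We have $\gr\mc D_\lambda=A$. For each simple reflection $s$ there is an isomorphism $\mc D_\lambda\to\mc D_{s\lambda}$ that is the identity on symbols. If the vertex of $s$ belongs to $\Psi$ or is not adjacent to $\Psi$, this isomorphism extends to the larger algebras in~\eqref{EqIncl}.
\end{lem}
\begin{proof}
Conditions~\eqref{EqLocal} define a filtered sheaf. Its symbols of order $n$ form the line bundle $T_{\PN^1}^{\otimes n}\bigl(-\sum_k(n-\lfloor n/p_k\rfloor)t_k\bigr)$. The degree of this bundle is
\[\sum_k\lfloor n/p_k\rfloor-n\ \ge\ (n+1)\sum_kp_k^{-1}-3-n\ >\ -2.\]
So $H^1$ vanishes and every global symbol lifts. The quotient map $\PN^1\to\PN^1/\Gamma$ has ramification indices $p_k$. Therefore the global symbols are the $\Gamma$-invariant functions on $T^*\PN^1$, and these form $A$.

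A reflection on a leg permutes two exponents and does not change $\mc D(a)$. Consider $s_c$. For $\Psi=\{c\}$ we get the twisted differential operators on $\mc O(N)$, $N=\lambda(\alpha_c)-1$. This is a central quotient of $U(\mathfrak{sl}_2)$ that depends only on $\lambda(\alpha_c)^2$. Normalize $a_{k1}=0$ and write $\mathfrak{sl}_2$ near $t_k$ as the span of $\partial_y$, $h=\theta-N/2$ and $y(\theta-N)$. The elements of weight $-l$ are $\partial_y^lR(h)$. Condition~\eqref{EqLocal} says that $R(h)$ is divisible by
\[\prod_{j\ge2}\prod_{i=0}^{l-1}\Bigl(h-i-\hf+\lambda\bigl(\hf\alpha_c+\alpha_{k1}+\dots+\alpha_{k,j-1}\bigr)\Bigr).\]
This product is $s_c$-invariant. So $\mc D_\lambda$ and $\mc D_{s_c\lambda}$ are the same subalgebra of the central quotient. The last statement is clear from these descriptions.
\end{proof}

\begin{prop}\label{PropRadial}
For a suitable base of $\Phi$, taking radial parts gives an isomorphism $\mc A_\lambda\cong\mc D_\lambda$ for all $\lambda$.
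\end{prop}
\begin{proof}
We recall the structure of $V$ from~\cite{DR,SW}. There are three exceptional tubes, with simple regular modules $E_{kj}$, $j\in\ZN/p_k$. We have $\sum_j\dim E_{kj}=\delta$. Number them so that $\tau E_{kj}=E_{k,j+1}$, where $\tau$ is the Auslander--Reiten translate, and $E_{k1}$ is the one that is nonzero at the vertex $0$. To $E_{kj}$ corresponds an irreducible semi-invariant $c_{kj}\in\CN[V]$ of weight $\langle E_{kj},\cdot\rangle$, and these are pairwise coprime. The three products $\prod_jc_{kj}$ span a pencil. It defines a rational map $x\colon V\dashrightarrow\PN^1$ with $x=t_k$ on $\{c_{kj}=0\}$. The open set $U$ where all $c_{kj}\ne0$ is a principal $H$-bundle over $\PN^1\setminus\{t_1,t_2,t_3\}$.

Let $I$ be the indecomposable injective module at the vertex $0$. Then $(I,E_{kj})=\delta_{j1}-\delta_{j2}$. Hence $\alpha_c=\dim I$ and $\alpha_{kj}=\dim E_{k,j+1}$ form a base of $\Phi$ modulo $\delta$. The constant half-form $dv^{1/2}$ on $V$ has weight $\langle\delta,\cdot\rangle$. So the multivalued half-form
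\[\Xi=\prod c_{kj}^{-a_{kj}}\,dv^{1/2}\]
has weight $\langle\delta-\sum a_{kj}\dim E_{kj},\cdot\rangle$. Evaluating on the base we get~\eqref{EqParam}.

The local solutions of $\hat\xi F=\lambda(\xi)F$ on $U$ are $f(x)\Xi$. So $\mc A_\lambda$ acts on $f$ by differential operators. Near a generic point of $\{c_{kj}=0\}$ the half-form $f\Xi$ is holomorphic if and only if $y^{-a_{kj}}f$ is. Hence these operators satisfy~\eqref{EqLocal} for generic $\lambda$, and then for all $\lambda$.

We get a filtered homomorphism $\mc A_\lambda\to\mc D_\lambda$ whose associated graded map does not depend on $\lambda$. For generic $\lambda$ it is injective, because $\mc A_\lambda$ is simple by (F3). The filtered pieces of the two algebras have equal dimensions. So the associated graded map is bijective.
\end{proof}

From now on we identify $\mc A_\lambda$ with $\mc D_\lambda$.

\subsection{Classification of conjugations}

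\begin{lem}\label{LemRigid}
If $\Gamma\ne1$, then a filtered automorphism of a quantization that is trivial on $A$ is trivial.
\end{lem}
\begin{proof}
Otherwise the leading term of its logarithm is a nonzero derivation of $A$ of negative degree. It lifts to a constant $\Gamma$-invariant vector field on $\CN^2$, which is impossible.
\end{proof}

A diagram automorphism $\sigma$ permutes the points $t_k$ by a real M\"obius transformation. Suppose that $\iota=w\sigma$, $\iota^2=1$ and $\iota\lambda=\ovl\lambda$. Using complex conjugation of coefficients and Lemma~\ref{LemWeyl}, define $\rho_\iota$ as the composition
\[\mc D_\lambda\to\mc D_{\ovl\lambda}\to\mc D_{\sigma\ovl\lambda}\to\mc D_{w\sigma\ovl\lambda}=\mc D_\lambda.\]
By Lemma~\ref{LemRigid}, $\rho_\iota$ depends only on $\sigma$ and $\rho_\iota^2=1$.

\begin{prop}\label{PropConj}
Every conjugation of $\mc A_\lambda$ equals some $\rho_\iota$.
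\end{prop}
\begin{proof}
The graded Poisson automorphisms of $A$ form the group $N_{\mathrm{SL}_2}(\Gamma)/\Gamma$ of diagram automorphisms. So $\gr\rho$ is the composition of complex conjugation and some $\sigma$ with $\sigma^2=1$. Then $\mc D_{\sigma\ovl\lambda}\cong\mc D_\lambda$ as quantizations. By (F2) there is $\iota\in W\sigma$ with $\iota\lambda=\ovl\lambda$.

Multiplying by an element of the stabilizer $W_\lambda$, we can assume that $\iota$ preserves a positive system of $\{\alpha\mid\lambda(\alpha)=0\}$. Then $\iota^2\in W_\lambda$ preserves it too, so $\iota^2=1$. Finally, $\rho=\rho_\iota$ by Lemma~\ref{LemRigid}.
\end{proof}

\begin{prop}\label{PropExtend}
Suppose that $\Psi$ is a $\sigma$-stable connected subdiagram containing $c$. Suppose that $w$ is a product of simple reflections whose vertices belong to $\Psi$ or are not adjacent to $\Psi$. Then $\rho_\iota$ extends to the conjugation $\rho_{\iota|\Psi}$ of $\mc D_{\lambda|\Psi}$. If $\mc D_{\lambda|\Psi}$ is unitarizable, then so is $\mc D_\lambda$.
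\end{prop}
\begin{proof}
Each map in the definition of $\rho_\iota$ extends, by Lemma~\ref{LemWeyl}. A positive trace remains positive on a $\rho$-stable subalgebra.
\end{proof}

We will apply this when $\Psi$ has type $D$ or $E$, or is a chain with midpoint $c$.

\section{Type $D$}\label{SecD}

\subsection{Difference operators}

Realizations of these algebras by difference operators are due to Boddington~\cite{Bo} and Hartwig~\cite{Ha}. We derive one in our coordinates. Put
\[P(z)=\prod_{i=1}^n(m_i-z),\qquad Q(z)=P(z)P(-z).\]
Let $\mc F$ be the algebra generated by $\CN(z)$ and $u,v$ with relations
\[uf(z)=f(z+1)u,\quad vf(z)=f(z-1)v,\quad uv=Q(z+\hf),\quad vu=Q(z-\hf).\]
For a polynomial $f$ put
\[B_f=\frac{f(z+\frac12)}{z(z+\frac12)}\,u+\frac{f(\frac12-z)}{z(z-\frac12)}\,v-\frac{2P(0)f(0)}{z^2-\frac14}.\]
A direct computation gives $[z^2,B_f]=-2B_{zf}$.

\begin{prop}
The opposite algebra of $\mc A_\lambda$ is isomorphic to the subalgebra $\mc A\subset\mc F$ generated by $z^2$ and $B_1$. The conjugation is given by $\rho(z)=z$, $\rho(u)=\eps u$, $\rho(v)=\eps v$.
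\end{prop}
\begin{proof}
Take $(t_1,t_2,t_3)=(1,-1,\infty)$. Take the exponents $(0,-m_2-m_1)$ at $1$, $(0,m_1-m_2)$ at $-1$, and $m_2+1-m_i$, $i\ge3$, at $\infty$. The values of $\lambda$ on the simple roots are then $m_2\pm m_1$ and $m_{i+1}-m_i$, $i\ge2$. Consider the Jacobi operator
\[L=(x^2-1)\partial^2+2\bigl((m_2+1)x+m_1\bigr)\partial+(m_2+\hf)^2.\]
It belongs to $\mc D_\lambda$. Put $P_1(z)=\prod_{i\ge3}(m_i-z)$ and $B=P_1(\hf\ad L)(2x)$. Both $L$ and $x$ satisfy~\eqref{EqLocal} at $\pm1$. The operator $B$ sends $x^j$ to $2P_1(j+m_2+1)x^{j+1}$ plus lower powers. Hence $B\in\mc D_\lambda$.

The symbol of $L$ is $\ell=(x^2-1)\xi^2$. The symbols of $(\ad L)^{2j}x$ and $(\ad L)^{2j+1}x$ are nonzero multiples of $x\ell^j$ and $(x^2-1)\xi\ell^j$. So the symbols of $L$, $B$, $[L,B]$ are the three standard generators of $A$, and $L,B$ generate $\mc D_\lambda$.

There is a unique formal series $p_z=x^{z-m_2-1/2}(1+O(x^{-1}))$ over $\CN(z)$ with $Lp_z=z^2p_z$. The three-term recurrence for monic Jacobi polynomials gives
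\[2xp_z=2p_{z+1}-\frac{2m_1m_2}{z^2-\frac14}\,p_z+\frac{\prod_{i=1}^2\bigl(m_i^2-(z-\frac12)^2\bigr)}{2z(z-1)(z-\frac12)^2}\,p_{z-1}.\]
So the action on $p_z$ is an injective antihomomorphism from the algebra generated by $L,x$ to difference operators in $z$. Let $\tau$ be the shift $z\mapsto z+1$, and identify difference operators with $\mc F$ by $u=2z(z+\hf)P_1(z+\hf)\tau$. Then $L\mapsto z^2$ and $B\mapsto B_1$.

The condition $\iota\lambda=\ovl\lambda$ implies that $Q$ is real and $\ovl{P(0)}=\eps P(0)$. So the formulas for $\rho$ define a conjugation with $L\mapsto L$, $B\mapsto\eps B$. It has the same symbol as $\rho_\iota$, and we apply Lemma~\ref{LemRigid}.
\end{proof}

An algebra and its opposite have the same positive traces, so we work with $\mc A$. For $k\ge0$ put $u_k=u^k$ and $u_{-k}=v^k$. Write elements of $\mc F$ as $a=\sum_k a_k(z)u_k$. We have $u_ku_{-k}=\Pi_k(z)$, where
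\[\Pi_k(z)=\prod_{l=0}^{k-1}Q(z+l+\hf),\qquad\Pi_{-k}(z)=\Pi_k(-z)=\Pi_k(z-k)\qquad(k\ge0).\]
Call $a$ \emph{symmetric} if $a_{-k}(z)=a_k(-z)$ for all $k$. Let $\ell_k$ be the line $\Re z=-k/2$, oriented upwards.

\begin{lem}\label{LemCoeff}
\begin{enumerate}
\item Every $a\in\mc A$ is symmetric. The poles of $a_k$ are simple and lie in $\hf\ZN\setminus\{-k\}$.
\item Every symmetric $a$ with polynomial coefficients belongs to $\mc A$. If in addition $a_k(-k/2)=0$ for all $k\ne0$, then $T(a)=T(a_0)$ for every trace $T$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The symmetric elements are the fixed points of the automorphism $z\mapsto-z$, $u\leftrightarrow v$, so they form a subalgebra. The coefficients of a word in the generators depend polynomially on the $m_i$. So in the statement about poles we can assume that the $m_i$ are generic.

Let $u=P(z+\hf)\tau$ and $v=P(\hf-z)\tau^{-1}$ act on functions of $z$. Up to an even polynomial, $B_1$ is the symmetrization of $\frac{P(z+1/2)}{z(z+1/2)}(\tau-1)$. Hence $\mc A$ preserves $\CN[z^2]$. Write $a=\sum\tilde a_k\tau^k$ and fix $z_0$. The jets of an even polynomial at the points $z_0+k$ are independent, except that the jets for $k,k'$ with $2z_0+k+k'=0$ are reflections of each other. If $k$ has no partner $k'\neq k$, it follows that $\tilde a_k$ is regular at $z_0$. If it has one, then $\tilde a_k+\tilde a_{k'}$ and $(z-z_0)(\tilde a_k-\tilde a_{k'})$ are regular.

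2. All $B_f$ belong to $\mc A$. In particular $g(z)u+g(-z)v\in\mc A$ for every polynomial $g$. Taking products and using induction on $k$ we get the first statement. The second follows from $[z^2,fu_k]=-k(2z+k)fu_k$.
\end{proof}

\subsection{An analytic construction of positive definite forms}

Put
\[Z=\cos2\pi z,\qquad Z_m=-\cos2\pi m,\qquad \bP(Z)=\prod_{m\in M}(Z-Z_m).\]
Call a real polynomial $G$ \emph{admissible} if $\deg G\le d-3$ and
\begin{enumerate}
\item[(i)] $G\geq0$ on $[1,\infty)$;
\item[(ii)] $\eps(-1)^dG\ge0$ on $(-\infty,-1]$;
\item[(iii)] $(-1)^{\nu(m)}G(Z_m)\ge0$ for all $m\in M_+$.
\end{enumerate}
The zero polynomial is always admissible. For any $G$ of degree at most $d-3$ put
\begin{equation}\label{EqWeight}
w(z)=\frac{(Z^2-1)\,G(Z)}{\bP(Z)},\qquad r_m=\Res_{z=m-1/2}w\quad(m\in M_+),
\end{equation}
\[T_G(a)=\frac1{2\pi i}\int_{\ell_0}a_0(z)w(z)\,dz+2\sum_{m\in M_+}r_m\,a_0(m-\hf).\]
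The function $w$ is even, $1$-periodic, regular on $\ell_0$, and decays exponentially at $\pm i\infty$. The method of periodic weights comes from~\cite{K1,EKRS}. When $G=1$ and all masses have real part less than $\hf$, this is the sphere trace, compare~\cite{G,K3}.

\begin{thr}\label{ThrCone}
The positive traces on $\mc A$ are exactly the sums $T_G+\sum_\chi c_\chi\chi$, where $G\ne0$ is admissible, $\chi$ runs over the real characters and $c_\chi\ge0$.
\end{thr}

We first explain the sign conditions.

\begin{lem}\label{LemSigns}
A polynomial $G$ of degree at most $d-3$ is admissible if and only if $\eps^k\Pi_kw\geq0$ on $\ell_k$ for all $k$ and $r_m\ge0$ for all $m\in M_+$.
\end{lem}
\begin{proof}
Let $z=-k/2+iy$, so that $Z=(-1)^k\cosh2\pi y$. Since $Q$ is real and even, the factors of $\Pi_k$ split into conjugate pairs, apart from the factor $Q(iy)$ when $k$ is odd. We have $\bP>0$ on $(1,\infty)$, so even $k$ give (i).

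Next, $Q(iy)=\prod_i(y^2+m_i^2)$ has the same sign almost everywhere as
\[(-1)^d\,\bP(-\cosh2\pi y)=\prod_{m\in M}(\cosh2\pi y-\cos2\pi m).\]
Indeed, only imaginary masses affect either sign, and all of them belong to $M$. So odd $k$ give (ii).

Finally, for $m\in M_+$ the root $Z_m$ of $\bP$ is simple, and
\[r_m=\frac{\sin2\pi(m-\frac12)}{2\pi}\cdot\frac{G(Z_m)}{\bP'(Z_m)}.\]
The polynomial $\bP$ has $\nu(m)$ real roots greater than $Z_m$. This gives (iii).
\end{proof}

\begin{prop}\label{PropConstr}
$T_G$ is a trace, and $T_G(a\rho(b))=\langle a,b\rangle$, where
\begin{equation}\label{EqForm}
\langle a,b\rangle=\sum_k\frac1{2\pi}\int_{\ell_k}a_k(z)\ovl{b_k(z)}\,\eps^k\Pi_kw\,|dz|+2\sum_{m\in M_+}r_m\,a_0(m-\hf)\ovl{b_0(m-\hf)}.
\end{equation}
\end{prop}
\begin{proof}
We have $(ab)_0=\sum h_k$, where $h_k(z)=a_k(z)b_{-k}(z+k)\Pi_k(z)$ and $h_{-k}(z)=h_k(-z)$. Write the discrete part of $T_G(ab)$ as
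\[\sum_k\sum_{m\in M_+} r_m\bigl(h_k(m-\hf)+h_k(\hf-m)\bigr).\]

Let $k\ge1$ and consider the strip $-k/2\le\Re z\le0$. The zeros of $Z-Z_m$ in it have the form $\pm m-\hf-l$ with $0\le l<k$, apart from the zero $\hf-m$ when $m\ge\hf$. So the only possible poles of $\Pi_k/\bP$ in the strip are simple poles at these points $\hf-m$. By Lemma~\ref{LemCoeff}, the function $(Z^2-1)a_k(z)b_{-k}(z+k)$ is entire and vanishes at $0$. Hence the only possible poles of $h_kw$ in the strip are $\hf-m$, $m\in M_+$, with residues $-r_mh_k(\hf-m)$. Also $h_k(m-\hf)=0$ for $m\in M_+$, because $Q(m)=0$.

Move the contour from $\ell_0$ to $\ell_k$. The residues cancel the discrete part. The case $k<0$ follows by symmetry. We get
\[T_G(ab)=\sum_k\frac1{2\pi i}\int_{\ell_k}h_kw\,dz+2\sum_{m\in M_+}r_m\,a_0(m-\hf)b_0(m-\hf).\]
The substitution $z\mapsto z-k$, followed by $k\mapsto-k$, shows that this is symmetric in $a$ and $b$. Replacing $b$ with $\rho(b)$ and using $-z-k=\ovl z$ on $\ell_k$ we get~\eqref{EqForm}.
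\end{proof}

It follows that all traces listed in Theorem~\ref{ThrCone} are positive.

\subsection{Proof of the classification}

Let $T$ be a positive trace. We show that it has the form stated in Theorem~\ref{ThrCone}. Let $T_0$ be the functional on $\CN[z]$ that equals $T$ on even polynomials and vanishes on odd ones.

\paragraph{Step 1: the weight.}
Let $a$ and $b$ be the symmetric elements with $a_1=F(z+\hf)$, $b_1=z(z+1)$, and no terms other than $u_{\pm1}$. Here $F$ is any polynomial. Lemma~\ref{LemCoeff}(2) applies to $[a,b]$. We have
\[[a,b]_0=S(z+\hf)-S(z-\hf),\qquad S(z)=\bigl(F(z)-F(-z)\bigr)(z^2-\tfrac14)Q(z).\]
So the functional $S\mapsto T_0(S(z+\hf)-S(z-\hf))$ vanishes on odd multiples of $(z^2-\frac14)Q$. It also vanishes on all even polynomials. Hence it equals $\sum\Res SR$ for an even rational function $R=O(z^{-2})$ with denominator $(z^2-\frac14)Q$. Put
\[R_+(z)=\sum_{l\ge0}R(z+l+\hf),\qquad w(z)=R_+(z)+R_+(-z)=\sum_{l\in\ZN}R(z+l+\hf).\]
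The function $w$ is even, $1$-periodic and tends to zero at $\pm i\infty$. So it is a rational function of $Z$ that vanishes at $Z=\infty$. Lemma~\ref{LemResidue} expresses $T_0$ through $w$ and $R_+$.

\paragraph{Step 2: signs and poles.}
Apply Lemma~\ref{LemResidue} on $\ell_0$ to $T(f\rho(f))$, where $f$ is even. Take $f$ divisible by a fixed even polynomial whose zeros lie on $\ell_0$ and cancel the poles there. Lemma~\ref{LemSplit}(2) gives $w\ge0$ on $\ell_0$ and
\begin{enumerate}
\item[(a)] the poles of $R_+$ in $\Re z>0$ are real and simple, with positive residues.
\end{enumerate}

Let $k\ge1$ and $a=f(z)u_k+f(-z)u_{-k}$ with $f(0)=0$. By Lemma~\ref{LemCoeff}(2),
\[T(a\rho(a))=2\eps^k\,T_0\bigl(f(z)\ovl f(-z-k)\Pi_k(z)\bigr).\]
Take $f$ divisible by $z$ and by a fixed polynomial whose zeros lie on $\ell_k$ and cancel the poles there. Lemmas~\ref{LemResidue} and~\ref{LemSplit}(1) give $\eps^k\Pi_kw\ge0$ on $\ell_k$. For $k=1$ they also give
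\begin{enumerate}
\item[(b)] $Q(\zeta)R_+(\zeta-\hf)$ is holomorphic for $\Re\zeta>0$, $\zeta\ne\hf$.
\end{enumerate}

\paragraph{Step 3: a Bessel inequality.}
Define $\langle\cdot,\cdot\rangle$ by~\eqref{EqForm}, using this $w$ and $r_m=\Res_{m-1/2}R_+\geq0$. We claim that
\begin{equation}\label{EqBessel}
\langle a,a\rangle\le T(a\rho(a))\qquad\text{for all }a\in\mc A.
\end{equation}
The convergence of the integrals is part of the claim.

Suppose that $a_k=0$ for $|k|>K$. Let $N$ be a real even polynomial that vanishes to high order at all points of $\hf\ZN$ and $\pm m_i+\hf+\ZN$ in a wide strip $|\Re z|\le C$. Let $N_0$ be $N$ with the zeros at $\pm(m-\hf)$, $m\in M_+$, removed. Let $\mc E$ be the space of symmetric $b$ such that $b_0\in N_0\CN[z^2]$, $b_k\in N\CN[z]$ for $k\ne0$, and $b_k=0$ for $|k|>K$.

For $b\in\mc E$ and $b'\in\mc E+\CN a$, Lemma~\ref{LemCoeff}(2) applies to $b'\rho(b)$. Each summand $h_k$ of $(b'\rho(b))_0$ is a polynomial. Evaluate $T_0(h_k)$ by Lemma~\ref{LemResidue} on the line $\ell_k$. All residues vanish, except those at $\pm(m-\hf)$ for $k=0$. So $T(b'\rho(b))=\langle b',b\rangle$. The Cauchy--Schwarz inequality gives
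\[|\langle a,b\rangle|^2\le T(a\rho(a))\,\langle b,b\rangle,\qquad b\in\mc E.\]
Hence the $L^2$-space of symmetric families defined by~\eqref{EqForm} contains an element $g$ with $\langle g,g\rangle\le T(a\rho(a))$, $g_k=0$ for $|k|>K$, and $\langle a-g,\mc E\rangle=0$. By Lemma~\ref{LemDense}, $a_k=g_k$ almost everywhere with respect to the weight on $\ell_k$. Then $a_0$ and $g_0$ also agree at the points $m-\hf$ with $r_m>0$. This proves~\eqref{EqBessel}.

\paragraph{Step 4: $G=w\bP/(Z^2-1)$ is a polynomial in $Z$.}
We check that it has no pole at any finite value of $Z$.

Let $Z\ge1$. By~\eqref{EqBessel} for $a=1$, the function $w$ has no poles on $\ell_0$. This settles $Z>1$, and also $Z=1$ when $\hf\in M$. The coefficient of $u_2$ in $B_1^2$ has a pole at the point $-1\in\ell_2$. So~\eqref{EqBessel} for $a=B_1^2$ gives $Q(\hf)^2w(0)=0$. This settles $Z=1$ when $\hf\notin M$.

Let $Z\le-1$. Write $z=\zeta-\hf$ with $\zeta\in i\RN$. By~\eqref{EqBessel} for $a=B_1$, the function $Q(\zeta)w(\zeta-\hf)/\zeta^2$ has no poles on $i\RN$. On this line $\bP/(Z^2-1)$ has the same zeros and poles as $Q(\zeta)/\zeta^2$, with multiplicities. So $G$ is regular.

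Every other value has the form $Z=-\cos2\pi\zeta$ for a unique $\zeta$ with $0<\Re\zeta<\hf$. We have
\[w(\zeta-\hf)=R_+(\zeta-\hf)+R_+\bigl((1-\zeta)-\hf\bigr).\]
By (b), the order of the pole of the first term is at most the multiplicity of $\zeta$ as a mass. By (a) and (b), the second term has at most a simple pole, and only if $1-\zeta$ is a real mass. In all cases the order of the pole of $w$ is at most the multiplicity of $Z$ as a root of $\bP$.

So $w$ has the form~\eqref{EqWeight}. Since it vanishes at $Z=\infty$, we have $\deg G\le d-3$. If $1-\zeta=m\in M_+$, the first term above is regular. So the two definitions of $r_m$ agree. By Step 2 and Lemma~\ref{LemSigns}, $G$ is admissible.

\paragraph{Step 5: the remainder.}
By~\eqref{EqBessel} and Proposition~\ref{PropConstr}, the trace $T-T_G$ is semidefinite. It is not positive, since it vanishes on $b\rho(b)$ for $b\in\mc E$. By Lemma~\ref{LemSemidef} it is a nonnegative combination of real characters. Since $T$ is positive, $G\ne0$. This proves Theorem~\ref{ThrCone}.\qed

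\begin{proof}[Proof of Theorem~\ref{ThrD}]
The points $1$, $Z_m$ ($m\in M_+$ in increasing order), $-1$ form a decreasing sequence. An admissible $G$ takes at these points the signs~\eqref{EqSigns}, with zeros allowed. Choose $\kappa+1$ of the points at which these signs alternate. All terms of the divided difference of $G$ at the chosen points have the same sign. If $\deg G<\kappa$, the divided difference is zero, so $G$ vanishes at all $\kappa+1$ points and $G=0$. Hence a nonzero admissible $G$ requires $\kappa\le d-3$.

Conversely, suppose that $\kappa\le d-3$. A monic polynomial with one root in each gap where the sign changes has degree $\kappa$ and is admissible.
\end{proof}

\section{Type $E$}\label{SecE}

\subsection{Imaginary parameters}

The next construction is Gaiotto's description of the sphere trace on a Higgs branch by half-densities on a quotient~\cite{G}. We include a proof, with the estimate that gives convergence for extended Dynkin quivers.

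\begin{prop}\label{PropImag}
In types $D$ and $E$, if $\iota=-1$ then $\mc A_\lambda$ is unitarizable.
\end{prop}
\begin{proof}
The group $H$ acts unitarily on $L^2(V)$ by $(gf)(v)=|\det_Vg|^{-1}f(g^{-1}v)$. Since $\lambda$ is imaginary, the character $\chi(g)=\prod|\det g_i|^{-2\lambda_i}$ is unitary. Let $\psi=e^{-|v|^2}$. For $f,f'\in\CN[v,\ovl v]\psi$ put
\[\beta(f,f')=\int_H\chi(g)\,(gf,f')_{L^2}\,dg.\]

We check that the integral over $H\times V$ converges absolutely. Let $e^{s_{ia}}$ be the singular values of $g_i$, and put $s_{01}=0$. We have $|f|,|f'|\le Ce^{-|v|^2/2}$. So the integral over $V$ is at most a constant times $\exp(-\sum_{i\to j}\sum_{a,b}|s_{ia}-s_{jb}|)$. The density of the Haar measure in the Cartan decomposition is at most a constant times $\exp(\sum_i\sum_{a,b}|s_{ia}-s_{ib}|)$. Let $\gamma(t)$ be the dimension vector with $\gamma_i(t)=\#\{a\mid s_{ia}>t\}$. The sum of the two exponents equals
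\[\int_{\RN}(\gamma(t),\delta-\gamma(t))\,dt=-\int_{\RN}(\gamma(t),\gamma(t))\,dt\le-2(\max s-\min s)\le-2\max|s|.\]
Here we used that $(\gamma,\gamma)\geq2$ for $\gamma\notin\ZN\delta$. This proves convergence.

The open set $U\subset V$ is a principal $H$-bundle. By Fubini's theorem $\beta(f,f)$ is the integral over $U/H$ of the density $\bigl|\int_H\chi(g)\,gf\,dg\bigr|^2$. Hence $\beta(f,f)\ge0$. Differentiating $\beta(gf,f')=\chi(g)^{-1}\beta(f,f')$ we get $\beta(\hat\xi f,f')=\lambda(\xi)\beta(f,f')$. So $T(a)=\beta(a\psi,\psi)$ descends from $D(V)^H$ to $\mc A_\lambda$.

Let $\rho$ be the antilinear automorphism of $D(V)$ given by $v_j\mapsto-\partial_j$, $\partial_j\mapsto v_j$ in orthonormal coordinates. It preserves $D(V)^H$ and squares to the identity there. It sends $\hat\xi-\lambda(\xi)$ to the same expression for $-\xi^*$. So it descends to $\mc A_\lambda$ for every imaginary $\lambda$, with a symbol that does not depend on $\lambda$. Taking $\lambda$ generic in Proposition~\ref{PropConj} we see that $\rho=\rho_{-1}$.

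The formal adjoint $b^*$ of a holomorphic operator $b$ is antiholomorphic, so it commutes with $D(V)$. On generators we check that $b^*\psi=\rho(b)\psi$. Hence for invariant $a,b$ we have
\[T(a\rho(b))=\beta(a\psi,b\psi),\qquad T(ab)=\beta(b\psi,\rho(a)\psi)=T(ba).\]
So $T$ is a semidefinite trace. The number $T(1)$ is real analytic in $\lambda$ and positive at $\lambda=0$. Hence $T\ne0$ for a dense set of imaginary $\lambda$. By Lemma~\ref{LemLimit} a nonzero semidefinite trace exists for every imaginary $\lambda$. By (F3) there are no characters, so this trace is positive by Lemma~\ref{LemSemidef}.
\end{proof}

\subsection{Proof of unitarizability}

We prove parts 1 and 2 of Theorem~\ref{ThrE}. Choose a base for which a generic real $\iota$-fixed vector is dominant. The roots orthogonal to this vector are exactly the roots negated by $\iota$. They form the subsystem generated by a set $K$ of simple roots. Let $w_K$ be its longest element. Then $w_K\iota$ preserves the positive roots, so $\iota=w_K\sigma$. The automorphism $\sigma$ preserves each connected component $\Psi$ of $K$ and acts on it as $-w_\Psi$.

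Suppose that $\iota=-1$ on a subsystem of type $A_2$. Then some component $\Psi$ has rank at least two, and $\lambda|_\Psi$ is imaginary. If $\Psi$ has type $D$ or $E$, we are done by Propositions~\ref{PropExtend} and~\ref{PropImag}. Otherwise $\Psi$ is a chain that is reversed by $\sigma$. So $\Phi=E_6$ and $\Psi$ is a chain $A_3$ or $A_5$ with midpoint $c$.

Place the two long legs at $0$ and $\infty$, and normalize the exponent at the remaining point to be zero. Then $\mc D_{\lambda|\Psi}$ is the generalized Weyl algebra with generators
\[\theta=x\partial_x,\qquad e=x\prod_j(\theta+a_{3j}),\qquad f=x^{-1}\prod_j(\theta-a_{2j}).\]
Since $\sigma$ exchanges $0$ and $\infty$, there is $h\in2\theta+\RN$ with $\rho(h)=-h$. Comparing weights and orders, and rescaling $f$, we get $\rho(e)=-f$ and $\rho(f)=-e$. Write $ef=F(h-1)$. The roots of $F$ are symmetric about $i\RN$. By~\eqref{EqParam} their differences are the imaginary numbers $2\lambda(\alpha)$, $\alpha\in\Psi$. So all of them are imaginary, and there are at least four. The first part of the main theorem of~\cite{K1} states that such an algebra is unitarizable if $F$ has at least three roots, counted with multiplicity, in the strip $|\Re h|<1$. Now apply Proposition~\ref{PropExtend}.

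Suppose that $\iota$ negates no $A_2$. Then $K$ consists of isolated vertices fixed by $\sigma$. If $\sigma\ne1$, the base is already adapted. Let $\sigma=1$. If $c\in K$, conjugate $s_c$ to the reflection at the leg with one vertex, using the Weyl group of these two vertices. This does not affect the rest of $K$. Now $\iota$ is an involution in the group $S_{p_1}\times S_{p_2}\times S_{p_3}$ generated by the legs. It is conjugate to an involution that preserves $\{1,2\}$ in each factor. This gives an adapted base and proves part 1.

Part 2 follows from Proposition~\ref{PropExtend} and Theorem~\ref{ThrD}.\qed

\subsection{Proof of non-unitarizability}

We prove part 3 of Theorem~\ref{ThrE}. Put $\mc A'=\mc D_{\lambda|\Psi}$, $A'=\gr\mc A'$ and $X'=\operatorname{Spec}A'$. Since $\mu|_\Psi=0$, the algebras $\mc A_{\lambda+t\mu}$, $t\in\RN$, are $\rho$-stable subalgebras of the same algebra $\mc A'$. By Theorem~\ref{ThrD}, (F3) and Lemma~\ref{LemSemidef}, $\mc A'$ has no nonzero semidefinite trace.

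Let $\mc R'=\bigoplus_n\hbar^n\mc A'_{\le n}$ be the Rees algebra, graded by $n$, and put $\hbar=1/t$. Radial parts map the family $\mc A_{\hbar,\mu+\hbar\lambda}$ to a subalgebra $\mc R\subset\mc R'$. This map is injective on symbols, hence on every fiber, including $\hbar=0$. So $\mc R$ consists of all elements of $\mc R'$ whose value at each $\hbar=1/t$ lies in $\mc A_{\lambda+t\mu}$. In particular $\mc R$ is $\rho$-stable. At $\hbar=0$ we get a Poisson embedding $\CN[X_\mu]\subset A'$. By (F4), $X_\mu$ has one singular point $o$, of type $D_4$. Let $\mathfrak m$ be its ideal.

\begin{lem}\label{LemOpen}
The morphism $X'\to X_\mu$ is an open embedding that sends $0$ to $o$. We have $\mc R+\mc R'_{\ge N}=\mc R'$ for all $N$.
\end{lem}
\begin{proof}
By the construction of radial parts, distinct points of $T^*(\PN^1\setminus\{t_1,t_2,t_3\})$ give distinct $H$-orbits in the fiber of the moment map. So the morphism is birational by (F4). Therefore it lifts to a morphism of minimal resolutions. The lift preserves the symplectic forms, so it is \'etale, hence an open embedding. Each resolution contains exactly four complete curves, the exceptional ones. Contracting them we get the first statement.

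The first statement implies the second modulo $\hbar$. It remains to note that $\hbar$ is nilpotent in $\mc R'/\mc R'_{\ge N}$.
\end{proof}

\begin{lem}\label{LemPoisson}
Let $J=\CN[X_\mu]\cap A'_{\ge N}$, $N\geq1$. Suppose that $\phi$ is a Poisson trace on $\CN[X_\mu]$ with $\phi(f\rho(f))\geq0$ for all $f\in J$. Then $\phi$ vanishes on a power of $\mathfrak m$.
\end{lem}
\begin{proof}
Let $g$ be the sum of the squares of $\rho$-fixed generators of the ideal $J$. Its only real zero is $o$. The functional $f\mapsto\phi(gf)$ is semidefinite. By Lemma~\ref{LemGrowth} it is given by a positive measure $\omega_0$ with compact support on the real locus $X_\mu^\rho$. Put $\omega=\omega_0/g$ on the real symplectic surface $Y=X_\mu^\rho\setminus\{o\}$.

For polynomials $f,h$ we have $\int\{g^3f,h\}\,d\omega=\phi(\{g^3f,h\})=0$. By approximation in $C^1$, the integral also vanishes for smooth $f$ with compact support in $Y$. Hamiltonian vector fields span the tangent spaces of $Y$. So $\omega$ is a constant multiple of the Liouville measure on each component of $Y$.

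Every component of $Y$ is unbounded. Indeed, fix a nonconstant $f\in\CN[X_\mu]$. A component is Zariski dense, so it contains a point of $X'$ at which the top homogeneous part of $f$ is nonzero. The positive dilations of this point in the cone $X'$ stay in the component, and $f$ is unbounded on them.

Since $\omega$ has bounded support, $\omega=0$. Hence $\phi$ vanishes on the ideal $(g^2)$. The largest ideal contained in $\ker\phi$ is Poisson and nonzero. So its zero set is contained in $\{o\}$.
\end{proof}

Suppose that $\mc A_{\lambda+t_j\mu}$ has a positive trace $T_j$, where $\hbar_j=1/t_j\to0^+$. We regard $T_j$ as a functional on $\mc R$ by putting $\hbar=\hbar_j$.

Choose a homogeneous basis of $A'/\{A',A'\}$ and lift it to elements $b_i\in\mc A'$ of orders $n_i$. By (F5) they form a basis of $\mc A'/[\mc A',\mc A']$. The dual traces $S^i$ vanish on elements of order less than $n_i$. By Lemma~\ref{LemOpen} there are $a_i\in\mc R$ that agree with $\hbar^{n_i}b_i$ in all degrees up to $\max_ln_l$. Then $\hbar^{-n_i}S^i(a_l)=\delta_{il}+O(\hbar)$. So for large $j$ we can write
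\[T_j=S_j+c_j\phi_j,\qquad c_j\ge0,\]
where $S_j$ is a trace on $\mc A'$ and the trace $\phi_j$ vanishes on all $a_i$.

Pass to a subsequence. By Lemma~\ref{LemLimit} we can assume that either all $c_j$ are zero, or $\phi_j$ tends to a nonzero Poisson trace $\phi$. This $\phi$ does not vanish on a power of $\mathfrak m$. Otherwise, by Lemma~\ref{LemOpen}, it would extend to a Poisson trace on $A'$ that vanishes on the chosen basis. Fix a norm on the space of traces on $\mc A'$. There are two cases.

\begin{enumerate}
\item For some $N\geq1$ we have $c_j\ge\hbar_j^N\|S_j\|$ infinitely often. By Lemma~\ref{LemOpen}, any $f\in\CN[X_\mu]\cap A'_{\ge N}$ has a lift $a\in\mc R\cap\mc R'_{\ge N}$. Then $S_j(a\rho(a))=O(\hbar_j^{2N}\|S_j\|)=o(c_j)$ along a subsequence. Hence
\[\phi(f\rho(f))=\lim T_j(a\rho(a))/c_j\ge0.\]
This contradicts Lemma~\ref{LemPoisson}.
\item For every $N$ we have $c_j<\hbar_j^N\|S_j\|$ for large $j$. Rescale $T_j$ so that $\|S_j\|=1$, and assume that $S_j\to S\ne0$. For $b\in\mc A'_{\le n}$ choose $a\in\mc R\cap(\hbar^nb+\mc R'_{>n})$. Then
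\[S(b\rho(b))=\lim\hbar_j^{-2n}T_j(a\rho(a))\ge0.\]
So $S$ is a nonzero semidefinite trace on $\mc A'$, a contradiction.
\end{enumerate}
This completes the proof of Theorem~\ref{ThrE}.\qed

\begin{proof}[Proof of Corollary~\ref{CorMain}]
1. In type $D_n$, the real parts of any two masses add up to less than $1$. So at most one mass $m$ has $\Re m\geq\hf$. Such a mass is real, because $\ovl m$ is also a mass, and it is less than $1$. The other masses then have real part less than $1-m$. Hence $d=n\geq4$ and $\kappa\le1$, and Theorem~\ref{ThrD} applies. Type $E$ now follows from parts 1 and 2 of Theorem~\ref{ThrE}.

2. One direction is part 1 of Theorem~\ref{ThrE}. Suppose that $\iota$ negates no $A_2$, and choose an adapted base. Then $\iota$ negates at most two of the four coordinates of $\Psi$. Choose a generic $\lambda$ with $\iota\lambda=\ovl\lambda$ for which the other coordinates have large real parts. Then $d\le2$. Apply part 3, with $\mu$ generic among the parameters with $\iota\mu=\ovl\mu$ and $\mu|_\Psi=0$.
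\end{proof}

\section{Appendix}

The first three lemmas are variants of arguments used in type $A$ in~\cite{EKRS}.

\subsection{A residue formula}

\begin{lem}\label{LemResidue}
Let $R=O(z^{-2})$ be an even rational function. Define $T_0\colon\CN[z]\to\CN$ by $T_0(S(z+\hf)-S(z-\hf))=\sum\Res SR$. Put $R_\pm(z)=\sum_{l\ge0}R(z\pm(l+\hf))$ and $w=R_++R_-$. Suppose that $f$ is a polynomial and $fR_+$, $fR_-$ have no poles on the line $\Re z=c$. Then
\[T_0(f)=\frac1{2\pi i}\int_{\Re z=c}fw\,dz+\sum_{\Re z>c}\Res fR_+-\sum_{\Re z<c}\Res fR_-,\]
and both sums are finite.
\end{lem}
\begin{proof}
A small change of $c$ does not change the right side, so we can assume that $c$ is generic. Write $f=S(z+\hf)-S(z-\hf)$. The function $w$ is periodic and decays exponentially. So the integral term is the sum of the residues of $S(z)\sum_lR(z+l)$ in the strip $|\Re z-c|<\hf$. A pole $p$ of $R$ contributes $\Res_pS(z-k)R(z)$, where $k$ is the integer such that $p-k$ lies in the strip.

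If $k>0$, then $S(z)-S(z-k)=\sum_{l=0}^{k-1}f(z-l-\hf)$. The corresponding terms of $T_0(f)$ add up to the first sum. The poles with $k<0$ give the second sum in the same way.
\end{proof}

\subsection{Approximation by polynomials}

Let $\ell$ be the line $\Re z=c$, and put $f^*(z)=\ovl f(2c-z)$.

\begin{lem}\label{LemDense}
Suppose that $\int_\ell|h|e^{\eta|z|}|dz|<\infty$ for some $\eta>0$.
\begin{enumerate}
\item If $\int_\ell fh\,|dz|=0$ for all polynomials $f$, then $h=0$ almost everywhere.
\item Polynomials with prescribed jets at finitely many points outside $\ell$ are dense in $L^2(\ell,|h|\,|dz|)$.
\end{enumerate}
For $c=0$ and even $h$, the same holds for even polynomials and even functions.
\end{lem}
\begin{proof}
1. The Fourier transform of $h$ is analytic in a strip and all its derivatives at zero vanish.

2. These polynomials form a coset of $N\CN[z]$ for some $N\ne0$. If $g$ is orthogonal to $N\CN[z]$, apply part 1 to $N\ovl g|h|$. The even case follows by symmetrization.
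\end{proof}

\begin{lem}\label{LemSplit}
Let $h$ be as in Lemma~\ref{LemDense}. Let $\phi$ be a functional on $\CN[z]$ that depends only on jets of bounded order at finitely many points outside $\ell$. Put $q(f)=\int_\ell|f|^2h\,|dz|+\phi(ff^*)$.
\begin{enumerate}
\item If $q\geq0$ on $\CN[z]$, then $h\ge0$ and $\phi=0$.
\item Suppose that $c=0$, $h$ is even and $q\ge0$ on $\CN[z^2]$. Then $h\ge0$, and $\phi|_{\CN[z^2]}$ is a nonnegative combination of evaluations at real points.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{LemDense}(2), the two summands of $q$ are separately nonnegative and $h\ge0$.

In the first case, a polynomial whose jet is nonzero at only one of the relevant points is isotropic for the form $\phi(fg^*)$, because no such point is fixed by the reflection in $\ell$. A semidefinite form with a spanning set of isotropic vectors is zero. So $\phi=0$.

In the second case apply Lemma~\ref{LemSemidef} to a finite-dimensional quotient of $\CN[z^2]$. A point $z\notin i\RN$ with real $z^2$ is real.
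\end{proof}

\subsection{Growth of Poisson traces}

\begin{lem}\label{LemGrowth}
Let $\phi$ be a Poisson trace on $\CN[X_\mu]$ and let $\rho$ be a conjugation of $\CN[X_\mu]$. If a functional $f\mapsto\phi(gf)$ is semidefinite, then it is given by a positive measure with compact support on $X_\mu^\rho$.
\end{lem}
\begin{proof}
Choose $\rho$-fixed lifts $x_1,x_2,x_3$ of homogeneous generators of $A$. In this proof we use the degree on $\CN^2$, and $E$ is the Euler field. The Hamiltonian fields of the $x_i$ span the tangent spaces of $\operatorname{Spec}A$ away from the origin. So for every monomial $h$ of large degree we have $hE=\sum h_i\{\cdot,x_i\}$ on $A$, for some homogeneous $h_i$. Taking divergences we get $\sum\{h_i,x_i\}=(\deg h+2)h$.

Every monomial of large degree equals $hF$, where $F$ is a monomial and $h$ belongs to a fixed finite set of such monomials. In $\CN[X_\mu]$ the two identities hold up to lower terms. Hence
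\[\sum_i\{h_iF,x_i\}=(\deg hF+2)\,hF+q_0F+\sum_jq_j\frac{\partial F}{\partial x_j}.\]
Here the polynomials $q_j$ depend only on $h$, and the last two terms have degree less than $\deg hF$. The absolute values of their coefficients add up to $O(\deg hF)$. Applying $\phi$ and using induction, we see that $|\phi|\le C^{n+1}$ on monomials of degree $n$.

Consider the Hilbert space of the semidefinite functional. Multiplication by $x_i$ is symmetric, and for each polynomial $f$ we have $\|x_i^kf\|\le C_fC_1^k$ with $C_1$ independent of $f$. The sequence $\|x_i^kf\|$ is logarithmically convex, so $\|x_i\|\le C_1$. The joint spectral measure of $x_1,x_2,x_3$ in the vector $1$ is the required measure.
\end{proof}

\begin{thebibliography}{EKRS}

\bibitem[AL]{AL} J. Alev, T. Lambre, Comparaison de l'homologie de Hochschild et de l'homologie de Poisson pour une d\'eformation des surfaces de Klein, in: Algebra and Operator Theory (Tashkent, 1997), Kluwer, 1998.

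\bibitem[BPR]{BPR} C. Beem, W. Peelaers, L. Rastelli, Deformation quantization and superconformal symmetry in three dimensions, Comm. Math. Phys. 354 (2017).

\bibitem[Bo]{Bo} P. Boddington, Deformations of type $D$ Kleinian singularities, arXiv:math/0612853.

\bibitem[CB]{CB} W. Crawley-Boevey, Preprojective algebras, differential operators and a Conze embedding for deformations of Kleinian singularities, Comment. Math. Helv. 74 (1999).

\bibitem[CBH]{CBH} W. Crawley-Boevey, M. Holland, Noncommutative deformations of Kleinian singularities, Duke Math. J. 92 (1998).

\bibitem[DR]{DR} V. Dlab, C. M. Ringel, Indecomposable representations of graphs and algebras, Mem. Amer. Math. Soc. 173 (1976).

\bibitem[E]{E} P. Etingof, Cherednik and Hecke algebras of varieties with a finite group action, Mosc. Math. J. 17 (2017).

\bibitem[EKRS]{EKRS} P. Etingof, D. Klyuev, E. Rains, D. Stryker, Twisted traces and positive forms on quantized Kleinian singularities of type A, SIGMA 17 (2021), 029.

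\bibitem[ESc]{ESc} P. Etingof, T. Schedler, Traces on finite $W$-algebras, Transform. Groups 15 (2010).

\bibitem[ESt]{ESt} P. Etingof, D. Stryker, Short star-products for filtered quantizations, I, SIGMA 16 (2020), 014.

\bibitem[G]{G} D. Gaiotto, Sphere quantization of Higgs and Coulomb branches and analytic symplectic duality, arXiv:2307.12396.

\bibitem[Ha]{Ha} J. Hartwig, Galois order realization of noncommutative type $D$ Kleinian singularities, arXiv:2406.20012.

\bibitem[Ho]{Ho} M. Holland, Quantization of the Marsden--Weinstein reduction for extended Dynkin quivers, Ann. Sci. \'Ec. Norm. Sup\'er. 32 (1999).

\bibitem[K1]{K1} D. Klyuev, On unitarizable Harish-Chandra bimodules for deformations of Kleinian singularities, arXiv:2003.11508.

\bibitem[K2]{K2} D. Klyuev, Unitarizability of Harish-Chandra bimodules over generalized Weyl and $q$-Weyl algebras, arXiv:2307.06514.

\bibitem[K3]{K3} D. Klyuev, Residue construction of quantized Coulomb branches, arXiv:2608.01379.

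\bibitem[KV]{KV} D. Klyuev, J. Vulakh, Positive traces on certain $\mathrm{SL}(2)$ Coulomb branches, SIGMA 22 (2026), 033.

\bibitem[Kr]{Kr} P. Kronheimer, The construction of ALE spaces as hyper-K\"ahler quotients, J. Differential Geom. 29 (1989).

\bibitem[L1]{L1} I. Losev, Isomorphisms of quantizations via quantization of resolutions, Adv. Math. 231 (2012).

\bibitem[L2]{L2} I. Losev, Deformations of symplectic singularities and orbit method for semisimple Lie algebras, Selecta Math. 28 (2022).

\bibitem[SW]{SW} A. Skowro\'nski, J. Weyman, The algebras of semi-invariants of quivers, Transform. Groups 5 (2000).

\bibitem[W]{W} B. Webster, Symplectic leaves of Coulomb branches, arXiv:2612.35032.

\end{thebibliography}

\end{document}
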